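\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newenvironment{defi}{\begin{Def} \rm}{\end{Def}}
\newtheorem{Note}[theorem]{Note}
\newenvironment{note}{\begin{Note} \rm}{\end{Note}}
\newtheorem{Not}[theorem]{Notation}
\newenvironment{notation}{\begin{Not} \rm}{\end{Not}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.\ }}{\hfill$\Box$\medskip}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\renewcommand{\th}{\theta}

\begin{document}

\title{Companions, kites, and a characterization of two families of dual polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\bf Abstract.
\end{center}

\begin{quote}
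We study the question of whether a dual polar graph is determined by its intersection array. We show that the answer is yes for the Hermitian dual polar graph ${}^2A_{2D}(q)$ whenever $D \geq 3$ and $q \geq 7$. The answer is also yes for the elliptic dual polar graph ${}^2D_{D+1}(q)$ whenever $D \geq 4$ and $q \geq 7$, or $D=3$ and $q \geq 25$. These results come from a theorem about distance-regular graphs with classical parameters $(D,b,0,\beta)$. If $D \geq 4$, $b \geq 7$ and $\beta \geq 7b$, then such a graph is a dual polar graph. For arbitrary $D \geq 3$ and $b \geq 2$, the same conclusion holds once $\beta/b$ exceeds an absolute constant. For these parameters, the diagonal part of the associated Leonard pair is a companion in the sense of Nomura and Terwilliger. We use the geodesics of the graph to control its triangles.
\end{quote}

\section{Introduction}

A central problem about distance-regular graphs is to decide which of the known graphs are determined by their intersection arrays; see \cite{BI,BCN} and \cite[Sections 3.1, 5.2]{DKT}. This paper concerns the dual polar graphs. The vertices of such a graph are the maximal totally isotropic (or singular) subspaces for a nondegenerate form of Witt index $D$ over a finite field. Two vertices are adjacent whenever they meet in dimension $D-1$. By \cite[Theorem 9.4.3]{BCN} the graph is distance-regular with diameter $D$ and intersection numbers
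\begin{align}
c_i &= [i], & b_i &= \beta([D]-[i]) && (0 \leq i \leq D), \label{eq:array}
\end{align}
where $[i]=(b^i-1)/(b-1)$ and $b$, $\beta$ are as follows.
\begin{equation}
\begin{array}{c|ccccc}
 & D_D(q) & {}^2A_{2D-1}(q) & B_D(q),\ C_D(q) & {}^2A_{2D}(q) & {}^2D_{D+1}(q) \\ \hline
b & q & q^2 & q & q^2 & q \rule{0mm}{2.6ex}\\
\beta & 1 & q & q & q^3 & q^2
\end{array} \label{eq:table}
\end{equation}
Any distance-regular graph that satisfies \eqref{eq:array} is said to have classical parameters $(D,b,0,\beta)$.

We review the history of the problem. In 1989 Ivanov and Shpectorov showed that ${}^2A_{2D-1}(q)$ is determined by its intersection array \cite{IS}. That graph has a second set of classical parameters with negative base, a feature that the other families lack. The graph $D_D(q)$ is not determined by its array. The Hemmeter graphs show this for odd $q$ \cite{BH}, and a recent construction of Qiao, Xia, Ge and Koolen shows it for even $q$ \cite{QXGK}. For odd $q$ the graphs $B_D(q)$ and $C_D(q)$ have the same array and are not isomorphic. We know of no published characterization of ${}^2A_{2D}(q)$ or ${}^2D_{D+1}(q)$ by the intersection array alone.

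More is known under a geometric hypothesis. A kite is an induced subgraph $K_{1,1,2}$. Suppose that a graph satisfies \eqref{eq:array} with $D \geq 3$ and $b,\beta \geq 2$, and contains no kite. Then it is a dual polar graph, by the work of Cameron \cite{Cam} and Brouwer and Wilbrink \cite{BW}; see \cite[Theorem 9.4.4]{BCN}. Qiao and Koolen gave related characterizations among the geometric distance-regular graphs \cite{QK}. So the difficulty is to exclude kites. For $b=1$ they do occur, in the Doob graphs \cite{Eg}. For $b<-1$ they were excluded by Terwilliger \cite{T:kite}. For $b \geq 2$, Metsch \cite{Me} and Lv and Koolen \cite{LK,LK2} obtained geometric structure when $\beta$ is large. Their lower bounds on $\beta$ grow exponentially with $D$, whereas $\beta \leq b^2$ in \eqref{eq:table}. For recent work on $b=2$, see \cite{GV}.

We have two main results. The first is Theorem \ref{thm:main}. It says that a graph with classical parameters $(D,b,0,\beta)$, $D \geq 3$, $b \geq 2$, is a dual polar graph under each of the following conditions:
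\begin{itemize}
\item[\rm (i)] $D \geq 4$, $b \geq 7$ and $\beta \geq 7b$;
\item[\rm (ii)] $D=3$, $b \geq 25$ and $\beta \geq 25b$;
\item[\rm (iii)] $D=3$ and $7b \leq \beta \leq b(b-6)/6$;
\item[\rm (iv)] $\beta \geq 60000\,b$.
\end{itemize}
Thus the lower bound on $\beta$ is linear in $b$ and does not grow with $D$. We do not assume that $b$ is a prime power.

The second is Theorem \ref{thm:char}. It says that ${}^2A_{2D}(q)$ is determined by its intersection array for all $D \geq 3$ and $q \geq 7$. The same holds for ${}^2D_{D+1}(q)$ if $D \geq 4$ and $q \geq 7$, or $D=3$ and $q \geq 25$. The last assertion is false for $D=2$, because there are nonclassical generalized quadrangles of order $(q^2,q)$ for infinitely many $q$ \cite{Kan}. We do not settle the smaller values of $q$, nor the common array of $B_D(q)$ and $C_D(q)$.

Our approach has a parallel in the work of Nomura and Terwilliger on compatible Leonard pairs \cite{NT}. They fix $A^*$ and the off-diagonal part of $A$, and show that these data leave little freedom for the diagonal part. Their main tool is that a certain sequence lies in a three-dimensional space that depends only on $A^*$. In a graph, the off-diagonal part corresponds to the edges between consecutive spheres about a vertex. The diagonal part corresponds to the edges inside a sphere, which include those that close a triangle. For the parameters \eqref{eq:array} the diagonal part is a companion; deleting it leaves a bipartite Leonard pair with the same $c_i$.

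We use the numbers $c_i$ to constrain the triangles in two steps. First we work at distance $D$. In the balanced set condition the terms that involve only the $c_i$ cancel, and what remains is a homogeneous relation for the diagonal part. A three-term interpolation carries this information back to a single edge, and bounds the number of kites there. Next we work at distance $3$. Since $c_3=c_2^2-c_2+1$, a kite forces many quadrangles of a certain kind, which we call collisions. By the first step there is no room for so many collisions.

Here is the plan of the paper. Section \ref{sec:pre} contains notation and the results that we quote. In Section \ref{sec:companion} we identify the companion. In Sections \ref{sec:kite}, \ref{sec:edge} we count kites. In Sections \ref{sec:lower}, \ref{sec:upper} we bound the number of collisions from below and above, and in Section \ref{sec:ineq} we compare the two bounds. Sections \ref{sec:main}, \ref{sec:char} contain the main results.

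\section{Preliminaries}
\label{sec:pre}

We use the standard terminology of \cite{BCN}. For a connected graph $\G$ let $\partial$ denote the distance function, and let $\G_i(x)$ denote the set of vertices at distance $i$ from $x$. Abbreviate $\G(x)=\G_1(x)$. For distinct vertices $x,y$ define $\La(x,y)=\G(x) \cap \G(y)$.

\begin{notation} \label{notation}
Let $\G$ denote a distance-regular graph with classical parameters $(D,b,0,\beta)$, where $D \geq 3$, $b \geq 2$ and $\beta \geq 2$. Write $k=b_0$ and $k_i=|\G_i(x)|$.
\end{notation}

Notation \ref{notation} applies in Sections \ref{sec:pre}--\ref{sec:main}. By \eqref{eq:array},
\begin{align*}
k&=\beta[D], & b_1&=\beta b[D-1], & b_2&=\beta b^2[D-2], \\
a_i&=(\beta-1)[i], & c_2&=b+1, & c_3&=b^2+b+1.
\end{align*}
In particular $b$ and $\beta$ are integers. The set $\La(x,y)$ has size $\beta-1$ if $\partial(x,y)=1$, and size $b+1$ if $\partial(x,y)=2$.

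By \cite[Corollary 8.4.2]{BCN} the graph $\G$ is $Q$-polynomial with respect to an ordering $\{E_i\}_{i=0}^D$ of its primitive idempotents, for which the dual eigenvalues have the form
\begin{align}
\th^*_i &= \xi b^{-i}+\zeta, \qquad \xi \neq 0 && (0 \leq i \leq D). \label{eq:dual}
\end{align}
Let $V$ denote the space of real functions on the vertex set, and let $\hat x \in V$ denote the characteristic function of a vertex $x$. The value of $E_1 \hat x$ at $u$ is a fixed nonzero multiple of $\th^*_{\partial(x,u)}$.

\begin{lemma} \label{lem:quad}
For $f \in E_1V$ and a vertex $z$, there is a polynomial $F$ of degree at most $2$ such that the mean of $f^2$ on $\G_i(z)$ is $F(b^{-i})$ for $0 \leq i \leq D$.
\end{lemma}

\begin{proof}
By the $Q$-polynomial property and \cite[p.\ 126, Proposition 8.3]{BI}, we have $f^2 \in E_0V+E_1V+E_2V$. For $g \in E_jV$ the mean of $g$ on $\G_i(z)$ is $g(z)$ times the $i$th cosine for $E_j$. This cosine is a polynomial of degree $j$ in $\th^*_i$. Now apply \eqref{eq:dual}.
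\end{proof}

The next result is Terwilliger's balanced set condition.

\begin{lemma} {\rm (See \cite[Theorem 3.3]{T:bal}.)} \label{lem:bal}
For vertices $x,u$ at distance $h \geq 1$ and for $0 \leq i,j \leq D$,
\[
\sum_{v \in \G_i(x) \cap \G_j(u)} E_1 \hat v-\sum_{v \in \G_j(x) \cap \G_i(u)} E_1 \hat v
= p^h_{ij}\,\frac{\th^*_i-\th^*_j}{\th^*_0-\th^*_h}\,(E_1 \hat x-E_1 \hat u),
\]
where $p^h_{ij}=|\G_i(x) \cap \G_j(u)|$.
\end{lemma}

Since $a_i=a_1c_i$, the graph $\G$ is a near polygon if it contains no kite. It is not a Hamming graph, because $c_2 \geq 3$. So we have the following.

\begin{lemma} {\rm (See \cite[Theorem 9.4.4]{BCN}, \cite[Theorem 2.6]{TW}.)} \label{lem:near}
If $\G$ contains no kite, then $\G$ is a dual polar graph.
\end{lemma}

\section{The diagonal part as a companion}
\label{sec:companion}

This section relates the parameters \eqref{eq:array} to \cite{NT}. It is not needed for the later proofs.

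Let $A$ denote the tridiagonal matrix with subdiagonal $c_1,\ldots,c_D$, diagonal $a_0,\ldots,a_D$ and superdiagonal $b_0,\ldots,b_{D-1}$. Let $A^*=\text{\rm diag}(\th^*_0,\ldots,\th^*_D)$. Then $A,A^*$ is a Leonard pair. A \emph{companion} of $A,A^*$ is a polynomial $K$ in $A^*$ such that $A-K,A^*$ is a Leonard pair \cite[Definition 8.2]{NT}.

\begin{lemma} \label{lem:companion}
The matrix $K=\text{\rm diag}(a_0,\ldots,a_D)$ is a companion of $A,A^*$.
\end{lemma}

\begin{proof}
The eigenvalues of $A$ are $\beta[D-j]-[j]$ $(0 \leq j \leq D)$. The basic variables of \cite[Lemma 16.1]{NT}, taken with respect to $b^{1/2}$, satisfy
\[
\mu=-\frac{b^{D/2}}{b-1}, \qquad h=\frac{\beta b^{D/2}}{b-1}, \qquad \mu^*=\tau=0.
\]
By the last case of \cite[Theorem 17.2]{NT}, there is a compatible Leonard pair with $\tau'=0$ and $h'=-\mu'=\beta^{1/2}b^{D/2}/(b-1)$. By \cite[Theorem 18.2]{NT}, the corresponding companion has diagonal entries $(\beta-1)b^i/(b-1)$, up to an additive constant. So it differs from $K$ by a scalar matrix.
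\end{proof}

\begin{note}
The matrix $A-K$ is diagonally equivalent to $\beta^{1/2}$ times the matrix obtained from \eqref{eq:array} with $\beta=1$. Leonard pairs whose diagonal part is a companion are studied in \cite{NT:near}.
\end{note}

\section{Triangles and kites}
\label{sec:kite}

In this section we set up notation for counting kites.

\begin{defi}
A \emph{triangle} is an ordered triple $t=(x,y,z)$ of mutually adjacent vertices. A \emph{tip} of $t$ is a vertex in $\La(y,z) \cap \G_2(x)$. Let $n(t)=n(x,y,z)$ denote the number of tips of $t$. For adjacent vertices $y,z$ define
\[
N(y,z)=\sum_{x \in \La(y,z)} n(x,y,z).
\]
Define $M_1=\sum_t n(t)$ and $M_2=\sum_t n(t)^2$, where both sums are over all triangles.
\end{defi}

\begin{note}
We have $n(x,y,z)=\beta-2-|\G(x) \cap \G(y) \cap \G(z)|$. So $n(x,y,z)$ is symmetric in $x,y,z$, and we use this without further mention. Moreover $n(t)<\beta$ and $N(y,z)<\beta^2$. The graph $\G$ contains a kite if and only if $M_2>0$.
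\end{note}

\begin{lemma} \label{lem:sum}
Let $w$ denote a tip of a triangle $(x,y,z)$. Then
\[
n(x,y,z)+n(w,y,z) \geq \beta-b.
\]
\end{lemma}

\begin{proof}
Apart from $x$ and $w$, the set $\La(y,z)$ has $\beta-3$ vertices. At most $n(x,y,z)-1$ of them are not adjacent to $x$, and at most $n(w,y,z)-1$ are not adjacent to $w$. The others lie in $\La(x,w)$, as do $y$ and $z$. Hence $\beta+1-n(x,y,z)-n(w,y,z) \leq b+1$.
\end{proof}

\begin{corollary} \label{cor:moment}
We have $2M_2 \geq (\beta-b)M_1$.
\end{corollary}

\begin{proof}
Sum Lemma \ref{lem:sum} over the $M_1$ choices of $(x,y,z,w)$. Since $x$ is a tip of $(w,y,z)$, each of the two terms on the left sums to $M_2$.
\end{proof}

\section{A bound on the number of kites at an edge}
\label{sec:edge}

Our goal in this section is the inequality $N(x,y) \leq \beta b^2$. We begin with a pair of vertices at distance $D$.

\begin{lemma} \label{lem:degree}
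Let $x,u$ denote vertices at distance $D$, and let $C=\G(x) \cap \G_{D-1}(u)$. Then each vertex $y \in C$ has at most $b$ neighbors in $C$.
\end{lemma}

\begin{proof}
Let $C'=\G_{D-1}(x) \cap \G(u)$. Each of $C$, $C'$ has size $[D]$. Let $d$ denote the number of neighbors of $y$ in $C$. The other $[D]-1-d$ vertices of $C \setminus \{y\}$ are at distance $2$ from $y$. Exactly $c_{D-1}=[D-1]$ vertices of $C'$ are at distance $D-2$ from $y$. The remaining $b^{D-1}$ vertices of $C'$ are at distance $D-1$ or $D$ from $y$. Let $e$ denote the number at distance $D-1$.

Apply Lemma \ref{lem:bal} with $(h,i,j)=(D,1,D-1)$ and evaluate at $y$. The constant $\zeta$ from \eqref{eq:dual} cancels on each side, so we may replace $\th^*_\ell$ by $b^{-\ell}$. The left-hand side becomes
\[
1+\frac{[D]-1}{b^2}-\frac{[D-1]}{b^{D-2}}-\frac{1}{b}+(b-1)\Big(\frac{d}{b^2}-\frac{e}{b^D}\Big).
\]
The first four terms sum to $[D-2](1-b^{2-D})$. The right-hand side becomes
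\[
[D]\,\frac{(b^{-1}-b^{1-D})^2}{1-b^{-D}}=[D-2](1-b^{2-D}).
\]
Therefore $e=b^{D-2}d$. Since $e \leq b^{D-1}$, we obtain $d \leq b$.
\end{proof}

For adjacent vertices $x,y$ and $0 \leq i \leq D+1$, let $p_i$ denote the number of vertices $u$ with $\partial(u,x)=i$ and $\partial(u,y)=i-1$. Then $p_0=p_{D+1}=0$, $p_2=b_1$, and
\begin{align}
p_i&=k_ic_i/k, & p_{i+1}&=k_ib_i/k && (0 \leq i \leq D). \label{eq:p}
\end{align}
The next lemma is a special case of the kite formula of Terwilliger \cite{T:kite}. We give a proof by three-term interpolation, in the spirit of \cite[Proposition 14.1]{NT}.

\begin{lemma} \label{lem:formula}
Let $t=(x,y,z)$ denote a triangle. For $1 \leq i \leq D$, the number of vertices $u$ with $\partial(u,x)=i$ and $\partial(u,y)=\partial(u,z)=i-1$ is $p_i[i-1]\,n(t)/b_1$.
\end{lemma}

\begin{proof}
Call this number $U_i^x$. Let $W_i^x$ denote the number of $u$ with $\partial(u,x)=i-1$ and $\partial(u,y)=\partial(u,z)=i$. Define the analogous numbers for $y$ and $z$. Then $U_i^x+W_i^y=p_i$, and the same holds for any two distinct vertices of $t$. So $U_i^x$, $U_i^y$, $U_i^z$ have a common value $U_i$, and each of $W_i^x$, $W_i^y$, $W_i^z$ equals $p_i-U_i$. Note that $U_1=0$ and $U_2=n(t)$. Set $U_0=U_{D+1}=0$.

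The function $f(u)=b^{-\partial(x,u)}-b^{-\partial(y,u)}$ lies in $E_1V$. The sum of $f^2$ over $\G_i(z)$ is $2(b-1)^2b^{-2i}(p_i-U_i+b^{-2}U_{i+1})$. By Lemma \ref{lem:quad}, the expression
\begin{align}
&\frac{p_i-U_i+b^{-2}U_{i+1}}{k_i\,b^{2i}} && (0 \leq i \leq D) \label{eq:quad}
\end{align}
is a polynomial of degree at most $2$ in $b^{-i}$.

Define $U'_i=p_i[i-1]\,n(t)/b_1$ for $0 \leq i \leq D+1$. If we replace $U$ by $U'$ in \eqref{eq:quad} and use \eqref{eq:p}, we get
\[
\frac{[i]}{k\,b^{2i}}\Big(1-\frac{n(t)}{b_1}\big([i-1]-b^{-2}b_i\big)\Big).
\]
This is also a polynomial of degree at most $2$ in $b^{-i}$, since $[i]$, $[i-1]$, $b_i$ are affine functions of $b^i$.

Put $\delta_i=(U_i-U'_i)b^{-2i}$. By the above, there is a polynomial $F$ of degree at most $2$ such that $\delta_{i+1}-\delta_i=k_iF(b^{-i})$ for $0 \leq i \leq D$. We have $\delta_0=\delta_1=\delta_2=0$, so $F$ vanishes at $1$ and $b^{-1}$. If $F \neq 0$, then the values $F(b^{-i})$ $(2 \leq i \leq D)$ are nonzero and have the same sign. This contradicts $\delta_{D+1}=0$. So $F=0$, and $U_i=U'_i$ for all $i$.
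\end{proof}

\begin{prop} \label{prop:N}
For adjacent vertices $x,y$ we have $N(x,y) \leq \beta b^2$.
\end{prop}

\begin{proof}
Count the pairs $(u,z)$ such that $z \in \La(x,y)$, $\partial(u,x)=D$ and $\partial(u,y)=\partial(u,z)=D-1$. By Lemma \ref{lem:formula} their number is
\[
p_D[D-1]N(x,y)/b_1=p_DN(x,y)/(\beta b).
\]
By Lemma \ref{lem:degree} their number is at most $p_Db$.
\end{proof}

\begin{defi} \label{def:eps}
Define
\[
\rho=\min\{\beta,b^2\}+b-2, \qquad
\ve=\frac{\beta\rho}{b_2}=\frac{\rho}{b^2[D-2]}, \qquad
\gamma=\frac{b_1}{b_2}=1+\frac{1}{b[D-2]}.
\]
\end{defi}

By Proposition \ref{prop:N}, each triangle $(x,y,z)$ satisfies
\begin{equation}
N(x,y) \leq N(x,y)+(b-2)\,n(x,y,z) \leq \beta\rho. \label{eq:rho}
\end{equation}

\begin{lemma} \label{lem:spread}
Let $(x,y,z)$ denote a triangle. For a vertex $u$ let $s(u)=|\G(u) \cap \La(y,z)|$. Then
\[
\sum_{u \in \G(x) \cap \G_2(y)} \big(s(u)-1\big) \leq \beta\rho.
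\]
\end{lemma}

\begin{proof}
The sum counts the pairs $(w,u)$ with $w \in \La(y,z) \setminus \{x\}$ and $u \in \La(x,w) \cap \G_2(y)$. There are $n(x,y,z)$ vertices $w$ that are not adjacent to $x$. For each of them there are at most $b-1$ choices of $u$, since $y,z \in \La(x,w)$. If $w$ is adjacent to $x$, then $w \in \La(x,y) \setminus \{z\}$ and there are $n(x,y,w)$ choices of $u$. These $w$ contribute at most $N(x,y)-n(x,y,z)$. Now apply \eqref{eq:rho}.
\end{proof}

\section{A lower bound on the number of collisions}
\label{sec:lower}

In this section we define collisions, and show that a triangle with many tips has many of them. Fix a triangle $t=(x,y,z)$. Write $n=n(t)$, and let $s$ be as in Lemma \ref{lem:spread}.

\begin{defi} \label{def:collision}
Let $T$ denote the set of vertices $v \in \G_3(x)$ such that $s(v) \geq 1$. Each $v \in T$ is at distance $2$ from both $y$ and $z$. Define
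\[
P(v)=\La(v,y) \cup \La(v,z),
\]
and note that $P(v) \subseteq \G_2(x)$. A \emph{collision} for $t$ is a triple $(v,u,\{r,r'\})$ such that:
\begin{itemize}
\item[\rm (i)] $v \in T$ and $u \in \G(x) \cap \G_2(y) \cap \G_2(z)$;
\item[\rm (ii)] $r,r'$ are distinct vertices in $P(v)$, each adjacent to $u$.
\end{itemize}
Let $X(t)$ denote the number of collisions for $t$.
\end{defi}

\begin{lemma} \label{lem:T}
We have $\sum_{v \in T}s(v)=nb_2$ and $|T| \geq nb_2/(1+\ve)$.
\end{lemma}

\begin{proof}
We may assume that $n>0$. For $v \in T$, every neighbor of $v$ in $\La(y,z)$ is a tip of $t$. Each tip has $b_2$ neighbors in $\G_3(x)$. This gives the first assertion.

Apply Lemma \ref{lem:spread} to the triangle $(w,y,z)$ for each tip $w$. Since $T \subseteq \G_2(y)$, we obtain $\sum_{v \in T}s(v)(s(v)-1) \leq n\beta\rho$. Hence $\sum_{v \in T}s(v)^2 \leq nb_2(1+\ve)$. The second assertion follows by the Cauchy--Schwarz inequality.
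\end{proof}

For $v \in T$ define $L(v)=(\G(x) \cap \G_2(v)) \setminus \{y,z\}$. For $u \in L(v)$ let $m_v(u)$ denote the number of neighbors of $u$ in $P(v)$.

\begin{lemma} \label{lem:excess}
For $v \in T$,
\[
\sum_{u \in L(v)} \big(m_v(u)-1\big)=b^2+b+1-(b+1)s(v).
\]
\end{lemma}

\begin{proof}
The set $P(v)$ has $2(b+1)-s(v)$ vertices. Each of them has $b+1$ neighbors in $\G(x)$, and these neighbors lie in $\G_2(v)$. Each of $y,z$ has exactly $b+1$ neighbors in $P(v)$. So $\sum_{u \in L(v)}m_v(u)=(b+1)(2b-s(v))$. Now subtract $|L(v)|=c_3-2=b^2+b-1$.
\end{proof}

Call a vertex $u \in L(v)$ \emph{close} whenever it is adjacent to $y$ or $z$. The close vertices do not give collisions, so we must bound their contribution.

\begin{lemma} \label{lem:close}
We have
\[
\sum_{v \in T}\ \sum_{u \in L(v),\ u \text{ \rm close}} \big(m_v(u)-1\big) \leq 4b\beta\rho\,n.
\]
\end{lemma}

\begin{proof}
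Each $v \in T$ is adjacent to some tip $w$, and $u$ has at least $m_v(u)-1$ neighbors in $P(v) \setminus \{w\}$. So the sum is at most the number of tuples $(w,v,r,u)$ such that $w$ is a tip, $v \in T \cap \G(w)$, $r \in P(v) \setminus \{w\}$, and $u \in L(v)$ is close and adjacent to $r$.

Fix $w$. The vertex $r$ is adjacent to $y$ or $z$. By symmetry, it is enough to show that at most $2b\beta\rho$ of the tuples have $r$ adjacent to $y$. We split these tuples into two classes.

Suppose that $r$ is adjacent to $w$. Then $r \in \La(y,w)$ and $v \in \La(r,w) \cap \G_2(y)$. So there are at most $N(y,w) \leq \beta\rho$ choices of $(r,v)$. For each of them there are at most $b$ choices of $u \in \La(r,x) \setminus \{y\}$.

Suppose that $r$ is not adjacent to $w$. We first count the pairs $(u,r)$. If $u$ is adjacent to $y$, then $u \in \La(x,y) \setminus \{z\}$ and $r \in \La(y,u) \cap \G_2(x)$. This gives at most $N(x,y)-n$ pairs. Otherwise $u \in \La(x,z) \cap \G_2(y)$ and $r \in \La(y,u) \setminus \{x,z\}$. This gives at most $n(b-1)$ pairs. By \eqref{eq:rho} there are at most $\beta\rho$ pairs in all. For each of them there are at most $b$ choices of $v \in \La(r,w) \setminus \{y\}$.

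So each class contains at most $b\beta\rho$ tuples, as required.
\end{proof}

\begin{prop} \label{prop:lower}
For each triangle $t$,
\[
X(t) \geq n(t)\,b_2\Big(\frac{b^2+b+1}{1+\ve}-(b+1)-4b\ve\Big).
\]
\end{prop}

\begin{proof}
Let $v \in T$, and let $u \in L(v)$ be a vertex that is not close. The pair $v,u$ lies in $\binom{m_v(u)}{2} \geq m_v(u)-1$ collisions. By Lemmas \ref{lem:excess} and \ref{lem:close},
\[
X(t) \geq (b^2+b+1)|T|-(b+1)\sum_{v \in T}s(v)-4b\beta\rho\,n.
\]
Now use Lemma \ref{lem:T} and $\beta\rho=\ve b_2$.
\end{proof}

\section{An upper bound on the number of collisions}
\label{sec:upper}

In this section we bound $\sum_t n(t)X(t)$ from above. We sum over all the triangles, because two of our estimates hold only on average.

Consider a collision $(v,u,\{r,r'\})$ for a triangle $t=(x,y,z)$. Define
\[
Y=\La(u,y) \setminus \{x\}, \qquad\qquad Z=\La(u,z) \setminus \{x\}.
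\]
Each of $Y,Z$ has size $b$, and $r,r' \in Y \cup Z$. Moreover $v \in \La(r,r') \cap \G_2(u)$ and $v \notin \{y,z\}$. In particular, if $r,r'$ are adjacent, then for given $t,u,r,r'$ there are at most $n(u,r,r')$ choices of $v$.

\begin{defi}
The above collision is said to have:
\begin{itemize}
\item \emph{type I} whenever $r,r'$ are not adjacent;
\item \emph{type II} whenever $r,r'$ are adjacent, and both lie in $Y$ or both lie in $Z$;
\item \emph{type III} otherwise.
\end{itemize}
Let $X_1(t)$, $X_2(t)$, $X_3(t)$ denote the number of collisions for $t$ of type I, II, III, respectively.
\end{defi}

\begin{lemma} \label{lem:I}
We have $\sum_t n(t)X_1(t) \leq b(2b^2-2b+1)\,b_1M_1$.
\end{lemma}

\begin{proof}
Fix $t$. There are at most $b_1$ choices of $u$. There are at most $b(b-1)$ pairs $\{r,r'\}$ that are contained in $Y$ or in $Z$. If such a pair is not adjacent, then it admits at most $b-1$ choices of $v$, because $\La(r,r')$ contains $u$ and one of $y,z$. There are at most $b^2$ other pairs. If such a pair is not adjacent, then it admits at most $b$ choices of $v$. So $X_1(t) \leq b_1\big(b(b-1)^2+b^3\big)$.
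\end{proof}

\begin{lemma} \label{lem:II}
We have $\sum_t n(t)X_2(t) \leq (b-1)\beta\rho\,M_2$.
\end{lemma}

\begin{proof}
Consider the collisions with $r,r' \in Y$. We first choose the triangle $(u,r,r')$; this counts each collision twice. Each of $v$ and $y$ lies in $\La(r,r') \cap \G_2(u)$, so there are at most $n(u,r,r')^2$ choices of $(v,y)$. Then there are $b-1$ choices of $x \in \La(u,y) \setminus \{r,r'\}$. Finally, the sum of the weights $n(x,y,z)$ over all $z$ is at most $N(x,y) \leq \beta\rho$. So these collisions contribute at most $(b-1)\beta\rho M_2/2$. The same bound holds for the collisions with $r,r' \in Z$.
\end{proof}

\begin{lemma} \label{lem:III}
We have $\sum_t n(t)X_3(t) \leq b(b_1+\beta\rho)M_2$.
\end{lemma}

\begin{proof}
For an ordered pair $(y,u)$ at distance $2$, define $S_{yu}=\G(y) \cap \G_2(u)$ and
\begin{align*}
g_{yu}(z)&=\sum_{x \in \La(y,u) \cap \G(z)} n(x,y,z) && (z \in S_{yu}).
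\end{align*}
In a collision of type III we may label $r,r'$ so that $r \in Y \setminus Z$ and $r' \in Z \setminus Y$. Then $z \in S_{yu}$ and $r' \in S_{uy}$, and $z$ is adjacent to $r'$. Moreover $x \in \La(y,u) \cap \G(z)$ and $r \in \La(y,u) \cap \G(r')$. The weight of the collision is $n(x,y,z)$, and there are at most $n(r,u,r')$ choices of $v$. Therefore
\begin{equation}
\sum_t n(t)X_3(t) \leq \sum_{(y,u)}\ \sum_{(z,r')} g_{yu}(z)\,g_{uy}(r'), \label{eq:III}
\end{equation}
where the inner sum is over the adjacent pairs in $S_{yu} \times S_{uy}$.

Suppose that $g_{yu}(z) \neq 0$. Then at least one of the $b+1$ vertices of $\La(z,u)$ is adjacent to $y$. So $z$ has at most $b$ neighbors in $S_{uy}$. Similarly, if $g_{uy}(r') \neq 0$ then $r'$ has at most $b$ neighbors in $S_{yu}$. Bound each nonzero product in \eqref{eq:III} by half the sum of the squares of its two factors. Using the symmetry between $(y,u)$ and $(u,y)$, we find that the right-hand side of \eqref{eq:III} is at most
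\[
b\sum_{(y,u)}\ \sum_{z \in S_{yu}} g_{yu}(z)^2.
\]
The sum that defines $g_{yu}(z)$ has $|\G(u) \cap \La(y,z)|$ terms. By the Cauchy--Schwarz inequality, the last display is at most
\[
b\sum_{(x,y,z)} n(x,y,z)^2 \sum_{u \in \G(x) \cap \G_2(y)} |\G(u) \cap \La(y,z)|,
\]
where the outer sum is over all triangles. By Lemma \ref{lem:spread} the inner sum is at most $b_1+\beta\rho$.
\end{proof}

\section{An inequality for the graphs that contain a kite}
\label{sec:ineq}

We now compare the bounds from Sections \ref{sec:lower} and \ref{sec:upper}.

\begin{defi} \label{def:Phi}
With $\ve$ and $\gamma$ from Definition \ref{def:eps}, define
\[
\Phi=\frac{b^2+b+1}{1+\ve}-(b+1)-(6b-1)\ve-b\gamma, \qquad\qquad \Psi=\gamma(2b^2-2b+1).
\]
Observe that $\Phi$ is decreasing as a function of $\ve$, and as a function of $\gamma$.
\end{defi}

\begin{prop} \label{prop:ineq}
Assume that $\G$ contains a kite and $\beta>b$. Then
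\[
(\beta-b)\,\Phi \leq 2b\,\Psi.
\]
\end{prop}

\begin{proof}
Multiply the inequality in Proposition \ref{prop:lower} by $n(t)$ and sum over $t$. Compare the result with Lemmas \ref{lem:I}--\ref{lem:III}, and divide by $b_2M_2$. This gives
\[
\frac{b^2+b+1}{1+\ve}-(b+1)-4b\ve \leq b\Psi\,\frac{M_1}{M_2}+(b-1)\ve+b(\gamma+\ve).
\]
In other words $\Phi \leq b\Psi M_1/M_2$. By Corollary \ref{cor:moment} we have $M_1/M_2 \leq 2/(\beta-b)$.
\end{proof}

When $b$ and $D$ are both small, $\Phi$ need not be positive. For these cases we use a standard clique argument, of the kind found in \cite{Me,LK}.

\begin{lemma} \label{lem:clique}
Assume that $\beta>4b^2([D]+1)$. Then $\G$ contains no kite.
\end{lemma}

\begin{proof}
Consider adjacent vertices $y,z$. By Lemma \ref{lem:sum}, the vertices $x \in \La(y,z)$ with $n(x,y,z)<(\beta-b)/2$ form a clique. By Proposition \ref{prop:N}, the set $\La(y,z)$ has at most $2\beta b^2/(\beta-b) \leq 4b^2$ other vertices. Call a maximal clique large whenever it has at least $\beta+1-4b^2$ vertices. We have shown that each edge lies in a large clique.

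Suppose that two distinct large cliques contain $y,z$. Both lie in the set $\La(y,z) \cup \{y,z\}$ of size $\beta+1$. So they share at least $\beta+1-8b^2>c_2$ vertices. This is impossible, since their union contains two nonadjacent vertices.

So the large cliques through $y$ partition $\G(y)$. Let $j$ denote their number. Then
\[
j(\beta-4b^2) \leq \beta[D]<([D]+1)(\beta-4b^2),
\]
and hence $j \leq [D]$. Each of these cliques contains at most $\beta$ of the $\beta[D]$ neighbors of $y$, so each contains exactly $\beta$. Thus $\La(y,z)$ is a clique for all adjacent $y,z$.
\end{proof}

\section{The graphs with large $\beta$}
\label{sec:main}

This section contains our first main result.

\begin{theorem} \label{thm:main}
Let $\G$ denote a distance-regular graph with classical parameters $(D,b,0,\beta)$, where $D \geq 3$ and $b \geq 2$. Assume that at least one of the following {\rm (i)--(iv)} holds:
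\begin{itemize}
\item[\rm (i)] $D \geq 4$, $b \geq 7$ and $\beta \geq 7b$;
\item[\rm (ii)] $D=3$, $b \geq 25$ and $\beta \geq 25b$;
\item[\rm (iii)] $D=3$ and $7b \leq \beta \leq b(b-6)/6$;
\item[\rm (iv)] $\beta \geq 60000\,b$.
\end{itemize}
Then there is a prime power $q$ such that either $(b,\beta)=(q^2,q^3)$ and $\G \cong {}^2A_{2D}(q)$, or $(b,\beta)=(q,q^2)$ and $\G \cong {}^2D_{D+1}(q)$.
\end{theorem}

\begin{proof}
In each case $\beta>b$. The graph determines $b=c_2-1$ and $\beta=a_1+1$. So by Lemma \ref{lem:near} and \eqref{eq:table}, it is enough to show that $\G$ contains no kite. Suppose that $\G$ contains a kite. By Proposition \ref{prop:ineq} we have $3\Phi \leq \Psi$ if $\beta \geq 7b$, and $12\Phi \leq \Psi$ if $\beta \geq 25b$. Note that $\rho \leq b^2+b-2$.

(i) We have $[D-2] \geq b+1$, so
\[
\ve \leq \frac{b^2+b-2}{b^2(b+1)}<\frac{1}{b}, \qquad\qquad \gamma \leq 1+\frac{1}{b(b+1)}.
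\]
It follows that $\Phi>b^2-2b-8$ and $\Psi<2b^2-2b+3$. So $3\Phi-\Psi>b^2-4b-27$, which is positive for $b \geq 8$. For $b=7$ we have $\ve \leq 27/196$ and $\gamma \leq 57/56$. Then
\[
\Phi \geq \frac{57 \cdot 196}{223}-8-\frac{41 \cdot 27}{196}-\frac{57}{8}>29, \qquad\qquad \Psi \leq \frac{57 \cdot 85}{56}<87.
\]
So $3\Phi>\Psi$ for all $b \geq 7$, a contradiction.

(ii) We have $\gamma=1+1/b$ and $\ve \leq 1+1/b$. So $\Psi=2b^2-1+1/b<2b^2$ and
\[
\Phi \geq \Big(\frac{b^2}{2}+\frac{b}{4}\Big)-(b+1)-(6b+5)-(b+1).
\]
Hence $12\Phi-\Psi>4b^2-93b-84$. This is positive for $b \geq 25$, a contradiction.

(iii) The hypothesis implies $b \geq 48$ and $\rho \leq \beta+b \leq b^2/6$. So $\ve \leq 1/6$. As in (ii) we have $\gamma=1+1/b$ and $\Psi<2b^2$. Therefore
\[
\Phi>\tfrac{6}{7}b^2-3b-2>\tfrac{2}{3}b^2>\tfrac{1}{3}\Psi,
\]
a contradiction.

(iv) By (i) and (ii) we may assume that $b \leq 24$. If $[D] \leq 601$, then
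\[
4b^2([D]+1) \leq 57792\,b<\beta,
\]
and this contradicts Lemma \ref{lem:clique}. So $[D] \geq 602$. This forces $D \geq 4$, and by (i) we may assume that $b \leq 6$. Then $b^2[D-2]=[D]-b-1 \geq 595$. So $\ve \leq 40/595$ and $\gamma-1 \leq 6/595$. Using $1/(1+\ve) \geq 1-\ve$ we obtain
\[
\Phi \geq b\big(b-1-(b+7)\ve-(\gamma-1)\big) \geq b\Big(1-\frac{526}{595}\Big)>\frac{b}{10}.
\]
Also $\Psi<2b^2$. Now Proposition \ref{prop:ineq} gives $\beta-b<40b^2 \leq 240\,b$, a contradiction.
\end{proof}

\begin{corollary}
Suppose that there is a distance-regular graph with classical parameters $(D,b,0,\beta)$, where $D \geq 3$ and $b \geq 2$. Then $\beta<60000\,b$, or else $b$ is a prime power and $\beta \in \{b^{3/2},b^2\}$. In particular, $\beta$ is bounded in terms of $b$ alone.
\end{corollary}

\begin{proof}
This restates Theorem \ref{thm:main}(iv).
\end{proof}

\section{A characterization of ${}^2A_{2D}(q)$ and ${}^2D_{D+1}(q)$}
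\label{sec:char}

We end with our second main result.

\begin{theorem} \label{thm:char}
Let $q$ denote a prime power, and let $\G$ denote a distance-regular graph. Then the following hold.
\begin{itemize}
\item[\rm (i)] Assume that $D \geq 3$ and $q \geq 7$. If $\G$ has the same intersection array as ${}^2A_{2D}(q)$, then $\G \cong {}^2A_{2D}(q)$.
\item[\rm (ii)] Assume that $D \geq 4$ and $q \geq 7$, or that $D=3$ and $q \geq 25$. If $\G$ has the same intersection array as ${}^2D_{D+1}(q)$, then $\G \cong {}^2D_{D+1}(q)$.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases $\beta=qb$ by \eqref{eq:table}.

(i) Here $b=q^2$. For $D \geq 4$ apply Theorem \ref{thm:main}(i). For $D=3$ apply Theorem \ref{thm:main}(iii); its hypothesis holds because $6q \leq q^2-6$ for $q \geq 7$.

(ii) Here $b=q$. Apply Theorem \ref{thm:main}(i) for $D \geq 4$, and Theorem \ref{thm:main}(ii) for $D=3$.
\end{proof}

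\begin{note}
For these two families and $D \geq 3$, Theorem \ref{thm:char} does not cover the fields with $q \leq 5$, nor the graphs ${}^2D_4(q)$ with $7 \leq q \leq 23$. We always have $\Phi<b^2-b$ and $\Psi>2(b^2-b)$. So Proposition \ref{prop:ineq} gives no information when $\beta \leq 5b$. In particular, it says nothing about the intersection array of $B_D(q)$ and $C_D(q)$.
\end{note}

{\small
\bigskip\noindent
{\bf Keywords.} Distance-regular graph, dual polar graph, classical parameters, kite, Leonard pair, companion.

\noindent
{\bf 2020 Mathematics Subject Classification.} 05E30, 05C75, 51A50.
}

\end{document}
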